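\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal networks for congested local search: exact solution at high traffic and dependence on the search radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that the best network for local search with congestion is either star-like or homogeneous. We study the problem rigorously, optimizing over all connected networks with $S\to\infty$ nodes and integer mean degree $z$. When nodes know their first neighbors and $z\ge6$, the largest sustainable packet rate is asymptotically $(z-2)/S$. For rates $x/S$ with $0.66z\le x<z-2$, the minimal load is asymptotically $Sx/(z-2-x)$, and only almost regular, locally tree-like networks reach it. When nodes know their surroundings up to a distance $r\ge2$, the two-class picture fails. The largest rate is then $zS^{-1/r}/r$ up to absolute constants, polynomially above that of stars and homogeneous networks. At rate $S^{-\alpha}$ the optimal delivery time follows the staircase $1+\lceil1/\alpha\rceil$, whose steps are realized by a sequence of core--periphery networks.
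\end{abstract}

\maketitle

Many communication systems, from peer-to-peer networks to firms, must route requests without a map. Each node knows a small part of the network, works at a finite speed, and is shared by many searches. The topology then decides both how long a search takes and how much traffic can be carried.

Guimer\`a {\it et al.} \cite{guimera} combined search and congestion in a queueing model and optimized small networks by simulated annealing. They found star-like optima at low traffic, homogeneous optima at high traffic, and nothing in between. The model was later applied to organizations \cite{arenas10} and explored with global knowledge \cite{arenas03}. Donetti {\it et al.} \cite{donetti} observed that the homogeneous optima resemble expanders without short loops. Analytical results exist for given networks, such as walks with look-ahead on random regular graphs \cite{cooper} and capacity bounds derived from bottlenecks \cite{sreenivasan}. Traffic with second-neighbor search has also been simulated \cite{tadic}. We know of no proof, however, that homogeneous networks are optimal at high traffic.

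Two questions thus arise. How well can the best of {\it all} networks perform under heavy traffic? And do the two classes survive when nodes see beyond their first neighbors, an extension proposed in Ref.~\cite{guimera}?

In this paper we answer both for large networks. For first-neighbor search we obtain the maximal capacity and, over an explicit range of traffic, the minimal load and the local structure of every optimum. For any larger search radius we determine the capacity up to absolute constants and find a cascade of optimal structures that are neither star-like nor homogeneous.

\bigskip

We begin with the model. A network is a connected simple graph with $S$ nodes, degrees $k_j$ and $L=zS/2$ links. The integer $z$ is fixed, and $S\to\infty$ with $zS$ even. Each node creates packets at rate $\rho$, with a destination $t$ uniform among the other nodes. A packet within distance $r$ of $t$ moves to a neighbor chosen uniformly among those closer to $t$. Any other packet makes a {\it blind} step to a uniformly chosen neighbor. The case $r=1$ is the algorithm of Ref.~\cite{guimera}, and $r=\infty$ is shortest-path routing.

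The effective betweenness $B_j$ is the mean number of departures from $j$, summed over all ordered origin--destination pairs. (Counting arrivals gives the same number, since each node is the origin of $S-1$ pairs and the destination of $S-1$ pairs.) As in Ref.~\cite{guimera},
\begin{equation}
\mu_j=\frac{\rho B_j}{S-1},\quad
\rho_c=\frac{S-1}{B^*},\quad
\langle N\rangle=\sum_j\frac{\mu_j}{1-\mu_j},
\label{model}
\end{equation}
where $B^*=\max_jB_j$. The network is {\it free} if $\rho<\rho_c$; otherwise its load $\langle N\rangle$ is infinite. The mean delivery time is $\tau=\langle N\rangle/(\rho S)$. We write $\rho_{\max}$, $N_{\min}$ and $\tau_{\min}$ for the best values of $\rho_c$, $\langle N\rangle$ and $\tau$ over all networks. A sequence of networks is {\it asymptotically optimal} if $\langle N\rangle/N_{\min}\to1$. We prove three results.

(i) {\it Let $r=1$ and $z\ge6$. Then $S\rho_{\max}\to z-2$. If $\rho=x/S$ with $x$ fixed and $0.66z\le x<z-2$, then}
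\begin{equation}
\frac{N_{\min}}{S}\to\frac{x}{z-2-x}.
\label{main1}
\end{equation}
{\it Random $z$-regular graphs are asymptotically optimal. In every asymptotically optimal sequence the degrees are bounded and, for each fixed radius, the ball around all but $o(S)$ nodes is that of the $z$-regular tree.}

(ii) {\it Let $2\le r<\infty$ and $z\ge3$. For every integer $1\le a<z/2$ and every $0<\epsilon\le1$,}
\begin{align}
\liminf S^{1/r}\rho_{\max}&\ge\frac{a^{1/r}(z-2a)^{1-1/r}}{r},\label{low}\\
\limsup S^{1/r}\rho_{\max}&\le\frac{r+1}{r-1}\,\frac{z-2+2\epsilon}{r\,\epsilon^{2/r}}.\label{up}
\end{align}
{\it Both limits lie between $z/(4r)$ and $3z/r$, and both are asymptotic to $(z-2)/r$ as $r\to\infty$. The bound (\ref{up}) remains true if blind steps follow any rule that ignores the destination, with or without memory.}

(iii) {\it Let $2\le r\le\infty$, $z\ge3$ and $\rho=S^{-\alpha}$, where $\alpha>1/r$ and $1/\alpha$ is not an integer. Put $m=\lceil1/\alpha\rceil$. Then}
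\begin{equation}
\tau_{\min}\to m+1.
\label{stair}
\end{equation}
{\it In every asymptotically optimal sequence, all but a vanishing fraction of the packets cross exactly $m$ intermediate nodes, each with degree between $S^{1-(m-1)\alpha}/(\ln S)^{m+1}$ and $S^\alpha\ln S$.}

\bigskip

Consider first $r=1$ and $\rho=x/S$. We use the standard variational principles for electrical networks \cite{aldous,lyons}. Let $\mathcal L$ be the graph Laplacian, and let $\mathcal E(f)$ be the sum of $[f(i)-f(j)]^2$ over the links. We write $i\sim j$ for neighbors and $A_t$ for the set formed by $t$ and its neighbors.

Launch one packet toward $t$ from every other node. Let $k_ju_t(j)$ be the mean total number of visits to $j\notin A_t$, and set $u_t=0$ on $A_t$. Conservation of packets gives $\mathcal Lu_t=1$ outside $A_t$. Thus $u_t=G_t\mathbf 1$, where $G_t$ is the inverse of $\mathcal L$ restricted to the complement of $A_t$. This matrix is positive definite and has nonnegative entries. For any set of nodes $\Omega$ and any $\phi$ vanishing on $A_t$, the Cauchy--Schwarz inequality therefore gives
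\begin{equation}
\Big[\sum_{i\in\Omega}\phi(i)\Big]^2\le\mathcal E(\phi)\,\mathbf 1_\Omega^{\sf T}G_t\mathbf 1_\Omega\le\mathcal E(\phi)\sum_{i\in\Omega}u_t(i).
\label{var}
\end{equation}

A neighbor $j$ of $t$ delivers on average $q_t(j)=1+\sum_{i\sim j}u_t(i)=1-\mathcal Lu_t(j)$ packets, and $\sum_{j\sim t}q_t(j)=S-1$. Define $U=\sum_tu_t$ and $b_j=\sum_{t\sim j}q_t(j)$. Summing over $t$, we find $\mathcal LU(j)=S-1-b_j$ and
\begin{equation}
B_j=k_jU(j)+b_j=S-1+\sum_{i\sim j}U(i).
\label{B}
\end{equation}
The equation for $\mathcal LU$ also gives
\begin{align*}
\mathcal E(U)&=\sum_t\sum_{j\sim t}q_t(j)\,[U(t)-U(j)]\\
&\le\big[S(S-1)^2\cdot2\mathcal E(U)\big]^{1/2},
\end{align*}
so that
\begin{equation}
\mathcal E(U)\le2S(S-1)^2.
\label{energy}
\end{equation}
Put $h_j=U(j)/[S(S-1)]$, with average $\bar h$ over the nodes. Since $b_j\le k_j(S-1)$, Eqs.~(\ref{B}) and (\ref{energy}) imply
\begin{gather}
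xk_jh_j\le\mu_j\le xk_j(h_j+1/S),\label{mu}\\
|h_i-h_j|^2\le\mathcal R_{ij}\,\mathcal E(h)\le2\mathcal R_{ij}/S,\label{osc}
\end{gather}
where $\mathcal R_{ij}$ is the effective resistance.

We claim that $h$ is almost constant in every free network, an analogue of the random target lemma \cite{aldous}. For $j\notin A_t$, the function $G_t(j,\cdot)$ is the potential of a unit current from $j$ to the grounded set $A_t$. No link carries more than unit current. Along a path to $A_t$, the potential thus falls from $v=G_t(j,j)$ by at most 1 per link, whence $u_t(j)=\sum_iG_t(j,i)\ge v^2/2$. Passing the current on to $t$ costs energy at most 1, so
\[
\mathcal R_{jt}\le1+\sqrt{2u_t(j)}.
\]
This also holds for $j\in A_t$. In a free network $U\le S^2/x$, so for any $i,j$ some $t$ has $u_t(i)+u_t(j)\le2S/x$. The triangle inequality gives $\mathcal R_{ij}=O(\sqrt S)$, and hence
\begin{equation}
\max_j|h_j-\bar h|=O(S^{-1/4}).
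\label{flat}
\end{equation}

\bigskip

Next we exclude hubs at high traffic. We show that {\it a sequence of free networks with $\bar h\to0$ must have $x\le9z/16$.}

Fix $K$ and $\eta>0$. Call a node {\it light} if $k_j\le K$ and {\it heavy} otherwise. There are at most $zS/K$ heavy nodes. Let $w_i=\sum_{j\sim i}k_j$. We bound
\[
\Sigma=\sum_{i\ \rm light}w_iU(i)=\sum_jk_j\sum_{i\sim j,\ i\ \rm light}U(i)
\]
from both sides.

For light $t$, apply Eq.~(\ref{var}) to the indicator of the complement of $A_t$, whose energy is at most $w_t$. Summing over light $t$ gives, for every $\Omega$,
\[
\sum_{i\in\Omega}U(i)\ge\Lambda\,(|\Omega|-K-1)_+^2,\qquad\Lambda=\sum_{t\ \rm light}\frac1{w_t},
\]
where $(\cdot)_+$ is the positive part. Number the light nodes so that $w_1\ge w_2\ge\dots$, and let $c_i=(i-K-1)_+^2-(i-K-2)_+^2$. The partial sums of $U(i)$ dominate those of $\Lambda c_i$. Summation by parts and Cauchy--Schwarz yield $\Sigma\ge\Lambda\sum_iw_ic_i\ge(\sum_i\sqrt{c_i})^2$. As $c_i=2i+O(K)$,
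\begin{equation}
\Sigma\ge\left[\tfrac89(1-z/K)^3-o(1)\right]S^3.
\label{Slow}
\end{equation}

For the upper bound, let $k'_j$ be the number of light neighbors of $j$. At most $z/\eta$ nodes have $k_j>\eta S$. By Eq.~(\ref{B}), each contributes at most $k_jB^*\le(k'_j+zS/K)B^*$ to $\Sigma$. For every other $j$, replace $U(i)$ by $U(j)$ in the inner sum. By Eq.~(\ref{energy}), the total error is at most
\[
\Big[2\mathcal E(U)\sum_{k_j\le\eta S}k_j^3\Big]^{1/2}\le2\eta\sqrt z\,S^3.
\]
The resulting term $k_jk'_jU(j)$ is at most $k'_jB^*$ if $j$ is heavy. The light $j$ contribute at most $K^2S^3\bar h=o(S^3)$ in total. Finally, the sum of $k'_j$ over heavy nodes is at most $L$, and $B^*\le S^2/x$. Therefore
\begin{equation}
\frac{\Sigma}{S^3}\le\frac1x\left(\frac z2+\frac{z^2}{\eta K}\right)+2\eta\sqrt z+o(1).
\label{Sup}
\end{equation}
Compare Eqs.~(\ref{Slow}) and (\ref{Sup}), letting $S\to\infty$, then $K\to\infty$, then $\eta\to0$. We obtain $8/9\le z/(2x)$, as claimed.

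\bigskip

We can now bound the load. Let $z\ge6$ and $0.66z\le x<z-2$, and take any sequence of networks with $\langle N\rangle/S\to c\le x/(z-2-x)$. Since $0.66>9/16$, $\bar h$ stays away from zero, and $\bar h\le1/x$ by Eq.~(\ref{mu}). Pass to a subsequence on which $\bar h\to1/(xD)$, with $0<D<\infty$.

By Eqs.~(\ref{mu}) and (\ref{flat}), all degrees are eventually at most $D$, and $\mu_j-k_j/D\to0$ uniformly. On a further subsequence the degree distribution converges to that of a random variable $k$, with mean $z$ and variance $\sigma^2$. Then
\begin{equation}
c\ge\mathbb E\,\frac{k}{D-k}.
\label{cost}
\end{equation}
In particular $k<D$ almost surely. For a regular tree-like network, $D$ will turn out to equal $D_0=z(z-2)/x$. Our aim is to show that a larger $D$ requires a degree variance that costs more than it saves.

Fix a radius $R$. Let $C_t$ be the least energy of a function $\psi$ with values in $[0,1]$ that equals 1 on $A_t$ and vanishes beyond distance $R$ from $t$. Balls of radius $R$ have bounded size. Equation (\ref{var}), with $\phi=1-\psi$ and $\Omega$ the whole network, then gives
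\begin{equation}
\limsup\frac1S\sum_t\frac1{C_t}\le\frac1{xD}.
\label{harm}
\end{equation}
Choosing for $\psi$ the indicator of $A_t$ shows that $C_t\le k_tD$.

A second choice bounds the mean of $C_t$. Consider the tree of nonbacktracking walks $(t,v_1,\dots,v_s)$ from $t$. Give such a walk the value $\tilde\psi=1$ if $s\le1$, the value 0 if $s>R$, and otherwise
\[
\tilde\psi=\prod_{i=1}^{s-1}\theta(v_i),\qquad\theta(v)=[(z-1)(k_v-1)]^{-1/2}.
\]
Let $\psi(v)$ be the smaller of 1 and the Euclidean norm of the values of all walks ending at $v$. For $v\sim v'$, the tree links match the walks ending at $v$ one to one with those ending at $v'$. By the triangle inequality, $\mathcal E(\psi)$ is at most the energy of $\tilde\psi$ on the tree.

A walk of length $1\le s<R$ ending at a node $v$ with $k_v\ge2$ contributes $(k_v-1)[1-\theta(v)]^2\tilde\psi^2$ to that energy through its extensions. Reading walks backward from $v$ shows that the sum of $\tilde\psi^2$ over all walks of length $s$ ending at $v$, for all $t$ together, is at most $k_v(z-1)^{1-s}$. Summing over $s$, and adding the cutoff term at $s=R$,
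\begin{gather*}
\sum_tC_t\le\sum_vF(k_v)+SD^2(z-1)^{1-R},\\
F(k)=\frac{k\,[\sqrt{(k-1)(z-1)}-1]^2}{z-2}.
\end{gather*}
Expanding the square, and using $(\sqrt{k-1}+\sqrt{z-1})^2\ge k$,
\begin{align*}
F(k)&=k(k-2)+\frac{k\,(\sqrt{k-1}-\sqrt{z-1})^2}{z-2}\\
&\le k(k-2)+\frac{(k-z)^2}{z-2}.
\end{align*}
Hence $\mathbb EF\le z(z-2)+\kappa\sigma^2$, with $\kappa=(z-1)/(z-2)\le5/4$.

Now average over $t$ the identity
\[
\frac{Q^2}{C_t}=2Q-C_t+\frac{(Q-C_t)^2}{C_t},\qquad Q=xD.
\]
Since $C_t\le k_tD$, the last term is at least $D(x-k_t)_+^2/k_t$. Using Eq.~(\ref{harm}) and letting $R\to\infty$, we get
\begin{equation}
xD+D\,\mathbb E\frac{(x-k)_+^2}{k}\le z(z-2)+\kappa\sigma^2.
\label{constraint}
\end{equation}
Put $k_0=4x/5$. Then
\[
\frac{(x-k)^2}{k}-\frac54(k_0-k)=\frac{(x-3k/2)^2}{k}\ge0.
\]
With $y=D-D_0$ and $\beta=x/\kappa$, Eq.~(\ref{constraint}) therefore implies
\begin{equation}
\sigma^2\ge\beta y+\mathbb E\,[(D-k)(k_0-k)_+].
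\label{sigma}
\end{equation}

Suppose that $y>0$. Write $g=D-z$, $g_0=D_0-z$ and $\ell=z-k_0$, all of which are positive. Since $\mathbb E[(k-k_0)(D-k)]=\ell g-\sigma^2$, Eq.~(\ref{sigma}) gives
\[
0<\mathbb E\,[(k-k_0)_+(D-k)]\le Z\equiv\ell g-\beta y.
\]
Let $\lambda=\ell/Z$, so that $\lambda>1/g$. For every $k<D$,
\[
\frac{k-k_0}{D-k}\ge2\lambda(k-k_0)-\lambda^2(k-k_0)_+(D-k).
\]
For $k\ge k_0$ this follows from $[1-\lambda(D-k)]^2\ge0$, and for $k<k_0$ from $1/(D-k)<1/g<2\lambda$. The mean of the left side is thus at least $\ell^2/Z$. Because $D-k_0=g+\ell$, Eq.~(\ref{cost}) gives
\begin{equation}
1+c\ge\mathbb E\frac{D}{D-k}\ge\frac{D}{g+\ell}\left(1+\frac{\ell^2}{Z}\right).
\label{c}
\end{equation}

We compare this with $D_0/g_0=1+x/(z-2-x)$. Direct expansion shows that
\begin{multline}
Dg_0(Z+\ell^2)-D_0(g+\ell)Z\\
=zy\left[(\beta-\ell)y+\ell\left(\frac{z-2}{\kappa}-g_0-\ell\right)\right].
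\label{diff}
\end{multline}
Both terms in the bracket are positive when $x\ge0.66z$. Indeed, $\beta-\ell\ge1.6x-z>0$, and
\[
g_0+\ell=\frac{z(z-2)}{x}-\frac{4x}{5}\le\frac{z-2}{0.66}-0.528z<z-3,
\]
whereas $(z-2)/\kappa>z-3$. Hence $c>x/(z-2-x)$, contrary to our assumption.

So $y\le0$. By Jensen's inequality in Eq.~(\ref{cost}),
\[
c\ge\frac{z}{D-z}\ge\frac{z}{D_0-z}=\frac{x}{z-2-x}.
\]
Equality must hold throughout, which forces $D=D_0$ and $\sigma=0$. This proves the lower bound in Eq.~(\ref{main1}). It also shows that a sequence attaining it has bounded degrees, all but $o(S)$ of them equal to $z$.

Such a sequence also has few short loops. For all but $o(S)$ nodes $t$, every node within distance $R$ of $t$ has degree $z$. Take $\psi=(z-1)^{1-s}$ at distance $s$ from $t$, for $1\le s\le R$. At most $z(z-1)^s$ links join distances $s$ and $s+1$, so
\[
C_t\le z(z-2)+O((z-1)^{-R}).
\]
If the ball of radius $R_0<R$ contains a loop, the link count is strictly smaller for some $1\le s\le R_0$. The bound on $C_t$ then drops by at least $(z-2)^2(z-1)^{-2R_0}$. Since $xD=z(z-2)$, a positive fraction of such nodes would violate Eq.~(\ref{harm}) for large $R$.

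It remains to attain the bound. With probability tending to one, a random $z$-regular graph has Laplacian gap at least a constant $\gamma>0$ \cite{friedman}, and $o(S)$ loops of each fixed length \cite{bollobas}. Its search time $S/(z-2)$ is essentially known \cite{cooper}, but we need control of every node.

By Thomson's principle, $\sum_iu_t(i)$ is at most the energy of any flow that takes one unit from each node into $A_t$. A flow with prescribed divergence $f$ of zero sum can be chosen with energy at most $\|f\|^2/\gamma$. Hence $\sum_iu_t(i)\le S^2/\gamma$ for all $t$, and $\mathcal R_{ij}\le2/\gamma$. If the ball of radius $R$ around $t$ is a tree, first send the flow uniformly to its boundary, at energy at most $S^2/[\gamma z(z-1)^{R-1}]$. Then send it inward along the tree, at energy at most
\[
\sum_{s\ge1}\frac{S^2}{z(z-1)^s}=\frac{S^2}{z(z-2)}.
\]
The square root of the energy is subadditive. Letting $R\to\infty$ after $S$, we find $\limsup\bar h\le1/[z(z-2)]$. Equations (\ref{mu}) and (\ref{osc}) now give $\mu_j\le x/(z-2)+o(1)$ uniformly in $j$. This proves Eq.~(\ref{main1}), and also $\liminf S\rho_{\max}\ge z-2$.

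Finally, suppose that arbitrarily large networks were free at some $x'>z-2$. At $x=0.66z$ they would have $\mu_j<x/x'$ and $\langle N\rangle/S<x/(x'-x)$, contradicting Eq.~(\ref{main1}). This completes the proof of (i).

\bigskip

We turn to $r\ge2$, starting with the limit (\ref{up}) on capacity. The idea is to count destinations as one counts code words in Kraft's inequality. Let $H$ be the set of nodes with degree above $K=\ln S$, so that $|H|=o(S)$. Let $k^H_j$ be the number of neighbors of $j$ in $H$ if $j\in H$, and zero otherwise. Contracting $H$ leaves a connected graph, so at least $S-|H|$ links do not lie inside $H$. The weights $\omega_j=\epsilon k_j+(1-\epsilon)k_j^H$ therefore satisfy
\[
\omega_j\ge\epsilon k_j,\quad\omega_j\ge k_j^H,\quad\sum_j\omega_j\le[z-2+2\epsilon+o(1)]S.
\]
Let $W$ be the sum of $\omega_j$ over the departures of a packet, and $\overline W$ its mean over pairs and routes. Then $\sum_j\omega_jB_j=S(S-1)\overline W$, and hence
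\begin{equation}
\rho_c\le\frac{\sum_j\omega_j}{S\,\overline W}.
\label{dual}
\end{equation}

Blind steps ignore the destination. We may thus draw the origin and an infinite blind trajectory $X_0,X_1,\dots$ first, and the destination afterward. The packet follows the trajectory up to the first node $X_n$ within distance $r$ of $t$. Unless the origin is already closer than $r$, it then follows a path $X_n,v_1,\dots,v_r=t$. For a fixed trajectory, we count the destinations that can be reached with $W\le w$, where $w=O(S^{1/r})$.

List the links leaving $X_0$, then those leaving $X_1$, and so on. If the step from $X_n$ to $v_1$ is entry number $J$ of this list, the weight accumulated up to and including $X_n$ is at least $\epsilon J$. Thus $J$ and all degrees along the route are at most $w/\epsilon$. It follows that destinations closer than $r$ to the origin, or reached with some $v_1,\dots,v_{r-1}$ outside $H$, number $O(Kw^{r-1})=o(S)$.

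For the remaining ones, fix $J$, and with it $v_1$. Consider a random path from $v_1$ that makes $r-2$ uniform steps inside $H$ and then one unrestricted uniform step. By the inequality of arithmetic and geometric means, each continuation with $W\le w$ has probability at least
\[
\epsilon\prod_{i=1}^{r-1}\frac1{\omega_{v_i}}\ge\epsilon\left(\frac{r-1}{w-\epsilon J}\right)^{r-1}.
\]
These probabilities add up to at most 1. The number of such destinations is therefore at most
\[
\sum_{J\ge1}\frac1\epsilon\left(\frac{(w-\epsilon J)_+}{r-1}\right)^{r-1}\le\frac1{\epsilon^2}\left(\frac{w}{r-1}\right)^r.
\]
With $w_*=(r-1)(\epsilon^2S)^{1/r}$, the probability that $W\le w$ is at most $(w/w_*)^r+o(1)$, uniformly for $w\le w_*$. Integration gives $\overline W\ge[r/(r+1)-o(1)]w_*$. Inserting this in Eq.~(\ref{dual}) proves Eq.~(\ref{up}).

\bigskip

The networks that approach this limit have a core of small diameter with peripheral nodes attached to it, a design familiar from extremal problems on the diameter \cite{extremal}. Fix integers $2\le m\le r$ and $1\le a<z/2$. Let $n(\Delta)$ be the largest order of a graph with maximum degree at most $\Delta$ and diameter at most $m-1$. Cames van Batenburg and Korsky \cite{moore} proved that, for fixed $m$,
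\[
n(\Delta)/\Delta^{m-1}\to1\qquad(\Delta\to\infty).
\]
(For $m=2$, take a complete graph.) Choose the largest $\Delta$ with $a\Delta n(\Delta)\le(z-2a)S$, and an extremal graph $\Gamma$ with $n=n(\Delta)$ vertices and $e$ links. Then
\begin{equation}
n=[1+o(1)]\,[(z-2a)S/a]^{1-1/m}.
\label{n}
\end{equation}
Counting walks gives $n^2\le n+2e(1+\Delta+\dots+\Delta^{m-2})$, so $2e=[1-o(1)]n\Delta$.

Take $a$ copies of $\Gamma$, whose nodes we call {\it hubs}, and join the $a$ copies of each vertex into a clique. Divide the other $S-an$ nodes as evenly as possible into $n$ groups, one for each vertex. Each group has at most $p=[1+o(1)]S/n$ members, with $p\to\infty$. Link every member to the $a$ hubs of its vertex. We have used at most $L$ links and at least $L-o(S)$. Place the rest as a matching inside the groups.

Every hub is within distance $m$ of every node, so blind steps occur only at peripheral nodes. The neighbors of a peripheral node form a clique, so no shortest path passes through it. Apart from its first departure, a packet therefore visits peripheral nodes in transit only by moving back and forth along a matching link. At each step it leaves that link with probability at least $1/2$. Consequently $B_j\le2S$ on the periphery, and the mean number of hops is at most $m+1+o(1)$.

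The hubs on any route project onto a shortest path of $\Gamma$, and no hub is visited twice. A packet between two peripheral nodes enters a uniformly chosen copy of $\Gamma$, if it enters any, and stays in that copy. The number of walks of length at most $m-1$ through a given vertex of $\Gamma$ is at most
\[
\sum_{s=0}^{m-1}(s+1)\Delta^s=[1+o(1)]\,mn.
\]
Each ordered pair of vertices accounts for at most $p^2$ peripheral pairs, and at most $2a(p+a)$ pairs that include a hub. Every hub thus has
\[
B_j\le[1+o(1)]\,mn\left[\frac{p^2}a+2a(p+a)\right]=[1+o(1)]\frac{mS^2}{an}.
\]
With Eq.~(\ref{n}), this gives
\begin{equation}
\rho_c\ge[1-o(1)]\,\frac{a^{1/m}(z-2a)^{1-1/m}}{m}\,S^{-1/m}.
\label{core}
\end{equation}
The case $m=r$ is Eq.~(\ref{low}). The choices $a=\max(1,\lfloor z/4\rfloor)$ and $\epsilon=1$ give the bounds $z/(4r)$ and $3z/r$. The choices $a=1$ and $\epsilon=1/r$ give the behavior at large $r$. This proves (ii).

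The gain over the two classical designs is a factor of order $S^{1-1/r}$. If a bounded number of centers carry a finite fraction of the packets, then $B^*$ is at least of order $S^2$. If all degrees are bounded, each step reveals a bounded number of destinations, so the mean number of hops is at least of order $S$. In both cases $\rho_c=O(1/S)$ for any finite $r$.

\bigskip

Finally, let $\rho=S^{-\alpha}$ and $m=\lceil1/\alpha\rceil$ as in (iii), so that $m\le r$ and $(m-1)\alpha<1<m\alpha$. By Eq.~(\ref{model}), $\tau$ is at least the mean number of hops, and the two are asymptotically equal if $\max_j\mu_j\to0$.

For $m\ge2$, use the network just built. Equation (\ref{core}) gives $\max_j\mu_j=O(S^{1/m-\alpha})\to0$, so $\tau\le m+1+o(1)$. For $m=1$, use any network in which one node is linked to all others. Routes then have at most two hops, and $\mu_j\le\rho S\to0$, so $\tau\le2+o(1)$.

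Conversely, take any free network. Equation (\ref{dual}) holds for arbitrary nonnegative weights, and $\omega_j=k_j$ gives $\overline W\le zS^\alpha$. Let $K=\ln S$ again. By Markov's inequality, all but a fraction $2z/K$ of the packets start at a node of degree at most $K$ and depart only from nodes of degree at most $KS^\alpha$. From a given origin, such routes reach at most
\[
mK(KS^\alpha)^{m-1}=o(S)
\]
destinations in $m$ hops or fewer. Almost all packets therefore need at least $m+1$ hops, which proves Eq.~(\ref{stair}).

In an asymptotically optimal sequence the mean number of hops tends to $m+1$, so almost all packets make exactly $m+1$. Among the routes just described, consider those with $m+1$ hops and an intermediate node of degree below $S^{1-(m-1)\alpha}/K^{m+1}$. They reach at most $mS/K=o(S)$ destinations from each origin. This gives the stated range of degrees and completes the proof of (iii).

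For $m\ge2$, the nodes that relay a typical packet thus have degrees that grow as a power of $S$ but remain polynomially smaller than $S$. As traffic increases, the star gives way to a fully connected core, then to a core of diameter two, and so on. For finite $r$ the sequence ends at $\alpha=1/r$, below which every large network collapses by Eq.~(\ref{up}). With global knowledge it has infinitely many steps.

\bigskip

To summarize, we have proved the high-traffic half of the picture found numerically in Ref.~\cite{guimera}, for large networks with $z\ge6$. No network sustains asymptotically more than $(z-2)/S$ packets per node and unit time. From $0.66z/S$ up to that limit, the minimal load is given by Eq.~(\ref{main1}), and it can be reached only by networks that look locally like a regular tree. We have also shown that the division into two classes does not extend beyond first-neighbor search. A radius $r\ge2$ raises the capacity to order $zS^{-1/r}/r$, which no other rule for the blind steps can improve by more than a constant factor, and produces $r$ successive optimal regimes. Our results do not cover first-neighbor search with $z\le5$ or $x<0.66z$, the exact constant in the capacity at fixed $r\ge2$, or the edges of the steps in Eq.~(\ref{stair}).

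\begin{thebibliography}{99}

\bibitem{guimera} R. Guimer\`a, A. D\'{\i}az-Guilera, F. Vega-Redondo, A. Cabrales, and A. Arenas, Phys. Rev. Lett. {\bf 89}, 248701 (2002); cond-mat/0206410.

\bibitem{arenas10} A. Arenas, A. Cabrales, L. Danon, A. D\'{\i}az-Guilera, R. Guimer\`a, and F. Vega-Redondo, Rev. Econ. Design {\bf 14}, 75 (2010).

\bibitem{arenas03} A. Arenas, A. Cabrales, A. D\'{\i}az-Guilera, R. Guimer\`a, and F. Vega-Redondo, {\it Search and congestion in complex networks}, cond-mat/0301124.

\bibitem{donetti} L. Donetti, F. Neri, and M. A. Mu\~noz, J. Stat. Mech. (2006) P08007; cond-mat/0605565.

\bibitem{cooper} C. Cooper and A. Frieze, SIAM J. Discrete Math. {\bf 18}, 728 (2005).

\bibitem{sreenivasan} S. Sreenivasan, R. Cohen, E. L\'opez, Z. Toroczkai, and H. E. Stanley, Phys. Rev. E {\bf 75}, 036105 (2007).

\bibitem{tadic} B. Tadi\'c, G. J. Rodgers, and S. Thurner, {\it Transport on complex networks: flow, jamming and optimization}, physics/0606166.

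\bibitem{aldous} D. Aldous and J. A. Fill, {\it Reversible Markov Chains and Random Walks on Graphs} (unfinished monograph, 2002).

\bibitem{lyons} R. Lyons and Y. Peres, {\it Probability on Trees and Networks} (Cambridge University Press, 2016).

\bibitem{friedman} J. Friedman, Mem. Amer. Math. Soc. {\bf 195}, No. 910 (2008).

\bibitem{bollobas} B. Bollob\'as, European J. Combin. {\bf 1}, 311 (1980).

\bibitem{extremal} B. Bollob\'as, {\it Extremal Graph Theory} (Academic Press, 1978), Chap. IV.

\bibitem{moore} W. Cames van Batenburg and S. Korsky, {\it Asymptotically attaining the Moore bound}, arXiv:2608.03965 (2026).

\end{thebibliography}

\end{document}
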